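\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\trap}{\mathrm{trap}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Derivation of the Gross-Pitaevskii Dynamics\\ through a Single Pair Corrector}
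\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a Bose-Einstein condensate released from a trap follows the time-dependent Gross-Pitaevskii equation, with the optimal bound on its depletion. This result is due to Brennecke and Schlein \cite{BS} and, for integrable interactions, to Brennecke and Kroschinsky \cite{BK}. Our proof needs no Fock space, no renormalized Hamiltonian and no bound on the kinetic energy of the excitations. We test the first two BBGKY equations against one finite rank operator each. Both produce the same singular term, which cancels. The rest is controlled by the depletion and by one square in the potential energy.
\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

In experiments on Bose-Einstein condensation \cite{A95,D95}, a dilute gas is cooled in a trap and then observed after the trap has been switched off. The standard model for the trapped gas is the Hamiltonian
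\begin{equation}\label{eq:Htrap}
H_N^{\trap}=H_N+\sum_{j=1}^N V_{\ext}(x_j),\qquad
H_N=\sum_{j=1}^N-\Delta_{j}+\sum_{1\le i<j\le N}N^2V(N(x_i-x_j)),
\end{equation}
defined as a form sum on the space $L^2_s(\bR^{3N})$ of symmetric wave functions. The subsequent evolution is generated by $H_N$. We take $V\in L^1(\bR^3)$ non-negative, radial and compactly supported. Its scattering length is $\fa=(8\pi)^{-1}\int Vf$, where
\begin{equation}\label{eq:scat}
-2\Delta f+Vf=0,\qquad \lim_{|x|\to\infty}f(x)=1 .
\end{equation}

Lieb, Seiringer and Yngvason \cite{LSY} showed that the ground state energy per particle of $H_N^{\trap}$ converges to the minimum $e^{\trap}_{\GP}$, over normalized $\ph$, of
\[
\cE^{\trap}_{\GP}(\ph)=\cE_{\GP}(\ph)+\int V_{\ext}|\ph|^2,\qquad
\cE_{\GP}(\ph)=\int \big(|\nabla\ph|^2+4\pi\fa|\ph|^4\big).
\]
The ground state condenses into the unique positive minimizer $\ph_{\GP}$ \cite{LS}. Under suitable assumptions on the potentials, the fraction of particles outside of $\ph_{\GP}$ and the error in the energy per particle are both of order $N^{-1}$ \cite{NNRT,BSS}.

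That condensation survives the release of the trap was proved by Erd\H{o}s, Schlein and Yau \cite{ESY1,ESY2}. The condensate evolves by the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_t\ph_t=-\Delta\ph_t+8\pi\fa|\ph_t|^2\ph_t .
\end{equation}
Rates of convergence were obtained by Pickl \cite{P2} and, for initial data in Fock space, by Benedikter, de Oliveira and Schlein \cite{BDS}. Brennecke and Schlein \cite{BS} reached the optimal rate $N^{-1}$ by means of generalized Bogoliubov transformations. Their analysis underlies the norm approximation of \cite{COS} and the moment bounds of \cite{CZW}. Using ideas of Brooks \cite{Br}, Brennecke and Kroschinsky \cite{BK} replaced the transformations by explicit renormalized operators. Their proof is the shortest one for the optimal rate that we know of, and it has recently been adapted to three-body interactions \cite{TV}.

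The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $V\in L^1(\bR^3)$ be non-negative, radial and compactly supported. Let $V_{\ext}\in L^\infty_{\mathrm{loc}}(\bR^3)$ tend to $\infty$ as $|x|\to\infty$, and suppose that $\ph_{\GP}\in H^4(\bR^3)$. Denote by $\ph_t$ the solution of \eqref{eq:GP} with $\ph_0=\ph_{\GP}$. For a normalized $\psi_N\in L^2_s(\bR^{3N})$ in the form domain of $H_N^{\trap}$, let $\gamma^{(1)}_{N,t}$ be the one-particle reduced density of $\psi_{N,t}=e^{-iH_Nt}\psi_N$, and set
\[
o_1=\big|N^{-1}\la\psi_N,H_N^{\trap}\psi_N\ra-e^{\trap}_{\GP}\big|,\qquad
o_2=1-\la\ph_{\GP},\gamma^{(1)}_{N,0}\ph_{\GP}\ra .
\]
Then, with constants $C,c>0$ that depend only on $V$ and $V_{\ext}$,
\begin{equation}\label{eq:main}
1-\la\ph_t,\gamma^{(1)}_{N,t}\ph_t\ra\le C\big(o_1+o_2+N^{-1}\big)\exp(c\exp(c|t|))
\end{equation}
for all $N$ and all $t\in\bR$.
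\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}[1)]
\item This is \cite[Theorem 1.1]{BK}, where it is stated for sequences with $o_1,o_2\to0$. Only the proof is new. It quotes no many-body estimate. The external inputs are standard facts about \eqref{eq:scat}, \eqref{eq:GP} and Schr\"odinger forms, which are stated in the appendices.

\item Our Gronwall functional is that of \cite{BK}, which goes back to \cite{BS}, up to normalization and the choice of constants. The simplification lies in the proof of the Gronwall bound, which is the bulk of both papers. In \cite[Section 3]{BK}, the Hamiltonian is split into five parts, compared from both sides with a renormalized Hamiltonian, and commuted with three different operators. We replace this by one lower bound and two time derivatives, in which no operator acts on more than three particles.

\item Several of our tools are borrowed. The projections $p_j,q_j$, and the idea of correcting the depletion by a two-body term built from $f$, are Pickl's \cite{P1,P2}. Lemma \ref{lm:sym} is a version of the symmetrization argument of \cite{KP,MPP}. The square $\beta$ in \eqref{def:beta} was used for the ground state problem in \cite{NNRT}, following \cite{BFS}. The use of the kinetic energy in Lemma \ref{lm:energy} amounts to completing the square as in \cite{Br,BK}.

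\item The trap enters only through the initial value of the Gronwall functional. As in \cite{BDS}, the double exponential comes from the bound on $\|\ph_t\|_{H^4}$ alone, and a uniform bound on this norm turns it into a single exponential.
\end{enumerate}

Section \ref{sec:outline} explains the strategy and reduces Theorem \ref{thm:main} to Proposition \ref{prop:main}, which is proved in Section \ref{sec:proof}. Appendices \ref{app:dyn} and \ref{app:kern} contain the facts that we need about the two evolutions and about the scattering kernel.

\section{Outline of Strategy and Proof of Theorem \ref{thm:main}}\label{sec:outline}

We write $\psi=\psi_{N,t}$, $\ph=\ph_t$ and $\la X\ra=\la\psi,X\psi\ra$, and we denote time derivatives by a dot. Set
\[
g=8\pi\fa,\quad \rho=|\ph|^2,\quad h=-\Delta+g\rho,\quad p=|\ph\ra\la\ph|,\quad q=1-p ,
\]
so that $i\dot\ph=h\ph$. The energy $e_{\GP}=\cE_{\GP}(\ph)$ is conserved. Subscripts indicate the particles on which an operator acts, and two-body operators without subscripts act on particles $1$ and $2$. In particular, we let
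\[
\Omega=\ph\otimes\ph,\qquad P=p_1p_2=|\Omega\ra\la\Omega|,\qquad Q=q_1q_2 .
\]

Fix $0<r\le1$ with $2\fa\, e_{\GP}\,r\le 16^{-2}$, and a radial $\chi\in C_c^\infty(B_{2r}(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_r(0)$. Fix $N_0\ge4$ such that $V(N\cdot)$ is supported in $B_r(0)$ for $N\ge N_0$. Since \eqref{eq:main} is trivial for $N<N_0$ if $C\ge N_0$, we assume from now on that $N\ge N_0$. The functions
\begin{equation}\label{def:v}
f_N=f(N\cdot),\quad v=(N-1)N^2V(N\cdot),\quad W=vf_N,\quad \omega=(N-1)(1-f_N)\chi
\end{equation}
also denote the operators of multiplication by their values at $x_1-x_2$. Expectations that contain $\Delta$, $v$ or $W$ are understood as quadratic forms.

We work on a time interval $[-T,T]$. Constants $C,c$ depend only on $V$ and $V_{\ext}$. The symbol $C_T$ stands for any constant of the form $C\sup_{|t|\le T}\|\ph_t\|_{H^4}^{\ell}$ with a universal $\ell$, so that $C_T\le Ce^{cT}$ by Proposition \ref{prop:GP}. We write $\cO(x)$ for a quantity bounded in modulus by $C_Tx$.

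Our goal is to bound the depletion $\alpha$, or equivalently $\eps$, where
\[
\alpha=1-\la\ph,\gamma^{(1)}_{N,t}\ph\ra=\|q_1\psi\|^2,\qquad \eps=\alpha+N^{-1}.
\]
The derivative of $\alpha$ contains $v$, whereas it is $W$ that approximates $g\delta$. The two are linked by the expected short scale structure $\psi\approx f_NP\psi$ on the support of $v$. We measure the failure of this approximation by
\begin{equation}\label{def:beta}
\beta=\big\|v^{1/2}(1-f_NP)\psi\big\|^2 .
\end{equation}
All errors will be bounded by $\eps+\beta$, and we abbreviate
\[
a\simeq b\quad\Longleftrightarrow\quad |a-b|\le C_T(\eps+\beta).
\]

The proof has three steps. First, $\beta$ is controlled by the modulated energy
\begin{equation}\label{def:H}
\cH=N^{-1}\la H_N\ra-e_{\GP}-2\re\la q_1h_1p_1\ra ,
\end{equation}
in the sense that $\cH\ge\beta/2-C_T\eps$. This suggests studying $\cH+K\eps$ for a large constant $K$. Since both energies are conserved, this quantity depends on time only through a single one-body observable:
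\begin{equation}\label{def:A}
\cH+K\eps=\text{const}-\la A_1\ra,\qquad A=qhp+phq+Kp .
\end{equation}
There is thus no need to treat the energy and the number of excitations separately.

Second, with $\bA=A_1+A_2$, the first BBGKY equation gives
\begin{equation}\label{def:sigma}
\partial_t\la A_1\ra\simeq-\im\sigma,\qquad\text{where}\quad \sigma=\big\la\big(v-(1-Q)W\big)\bA P\big\ra .
\end{equation}

Third, we remove the singular term $\sigma$ without estimating it. By \eqref{eq:scat}, the function $(-2\Delta+N^2V(N\cdot))\omega$ equals $v$ up to a bounded error. For this reason, the second BBGKY equation gives
\begin{equation}\label{def:Y}
\partial_t\la Y\ra\simeq i\sigma,\qquad\text{where}\quad Y=Q\,\omega\,\bA P .
\end{equation}
We call the rank one operator $Y$ the pair corrector. In \cite{BK}, the terms in which one derivative falls on $\omega$ are bounded by a renormalized kinetic energy. Here they appear only in a combination that is square integrable uniformly in $N$, see Lemma \ref{lm:ker} c). This is why $\eps$ and $\beta$ suffice.

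The three steps lead to the functional
\begin{equation}\label{def:F}
\cF=\cH+K\eps+\re\la Y\ra
\end{equation}
and to the following result.

\begin{prop}\label{prop:main}
For every $T>0$ there is a constant $0\le K\le C_T$ such that $\cF$ is differentiable on $[-T,T]$ and satisfies there
\[
\eps+\tfrac12\beta\le\cF\le\cH+C_T\eps,\qquad |\partial_t\cF|\le C_T(\eps+\beta).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:main}, we have $|\partial_t\log\cF|\le C_T$. Hence, for $|t|\le T$,
\begin{equation}\label{eq:gron}
\alpha(t)\le\cF(t)\le e^{C_TT}\cF(0)\le e^{C_TT}\big(\cH(0)+C_T(o_2+N^{-1})\big).
\end{equation}
Consider now $t=0$, and let $U=V_{\ext}$. The Euler-Lagrange equation for $\ph=\ph_{\GP}$ says that $(h+U)\ph$ is a multiple of $\ph$. Thus $U\ph\in L^2(\bR^3)$ and $qhp=-qUp$. Using
\[
\la U_1\ra=(1-o_2)\la\ph,U\ph\ra+2\re\la q_1U_1p_1\ra+\la q_1U_1q_1\ra
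\]
and $e^{\trap}_{\GP}=e_{\GP}+\la\ph,U\ph\ra$, we obtain
\[
\cH(0)=N^{-1}\la H_N^{\trap}\ra-e^{\trap}_{\GP}+o_2\la\ph,U\ph\ra-\la q_1U_1q_1\ra\le o_1+Co_2 ,
\]
because $U$ is bounded from below. Inserting this into \eqref{eq:gron}, with $T=|t|$ and $C_T\le Ce^{cT}$, proves \eqref{eq:main}.
\end{proof}

\section{Pair Corrector and Proof of Prop.\ \ref{prop:main}}\label{sec:proof}

We first derive three rules for discarding error terms and then carry out the three steps of Section \ref{sec:outline}. The rules rest on the following consequence of the Bose symmetry. For a kernel $\kappa(y,x)$ with $y\in\bR^{3(n-1)}$ and $x\in\bR^3$, let $\|\kappa\|_{\op}\le\|\kappa\|$ be the norm of the operator $F\mapsto\int\overline{\kappa(\cdot,x)}F(x)\,dx$.

\begin{lemma}\label{lm:sym}
Let $n\in\{2,3\}$ and $\kappa\in L^2(\bR^{3n})$, and let $X=|\kappa\ra\la\ph^{\otimes n}|$ act on the first $n$ particles. If $\Theta\in L^2(\bR^{3N})$ is symmetric in $x_n,\dots,x_N$, then
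\[
|\la\Theta,q_nX\psi\ra|^2\le\|\Theta\|^2\Big(\frac{\|\kappa\|^2}{N-n+1}+\|\kappa\|_{\op}^2\,\alpha\Big).
\]
\end{lemma}

\begin{proof}
Replacing $\kappa$ by $q_n\kappa$ increases neither norm, so we may assume that $\kappa=q_n\kappa$. We have $X\psi=\kappa\otimes\xi$, where $\xi$ is a symmetric function of $N-n$ variables with $\|\xi\|\le1$ and $\|q_1\xi\|^2\le\alpha$. For $n\le j\le N$, let $\Xi_j$ be obtained from $\kappa\otimes\xi$ by exchanging $x_n$ and $x_j$. By the symmetry of $\Theta$,
\[
\la\Theta,q_nX\psi\ra=\Big\la\Theta,\frac1{N-n+1}\sum_{j=n}^N\Xi_j\Big\ra .
\]
Here $\|\Xi_j\|\le\|\kappa\|$. For $i\ne j$, we use $\kappa(y,\cdot)\perp\ph$ to get
\[
\la\Xi_i,\Xi_j\ra=\int dy\,dz\,\Big|\int dx\,\overline{\kappa(y,x)}\,\xi(x,z)\Big|^2\le\|\kappa\|_{\op}^2\|q_1\xi\|^2 .
\]
The claim follows from Cauchy-Schwarz.
\end{proof}

The next lemma says that two factors $q$ make a term negligible, and that one suitably placed factor $q$ allows us to replace $v$ by $PW$.

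\begin{lemma}\label{lm:rules}
Let $X$ be a bounded operator on the first three particles and $i,j\in\{1,2,3\}$.
\begin{enumerate}[a)]
\item We have $|\la q_iXq_j\ra|\le\|X\|\eps$. If $i\ne j$, then $|\la q_iq_jX\ra|,\,|\la Xq_iq_j\ra|\le4\|X\|\eps$.
\item If $\|v^{1/2}X\|\le C_T$, then $\|PWX\|\le C_T$ and $N^{-1}\la vX\ra\simeq0$.
\item If $\|v^{1/2}X\|\le C_T$, and if $X=Xq_j$ or $X=q_3X$, then $\la vX\ra\simeq\la PWX\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|(1-p_1p_2p_3)\psi\|^2\le3\alpha$ and $Xp_1p_2p_3=|X\ph^{\otimes3}\ra\la\ph^{\otimes3}|$. If $\Theta$ is symmetric in $x_3,\dots,x_N$, Lemma \ref{lm:sym} with $n=3$ therefore gives
\begin{equation}\label{eq:oneq}
|\la\Theta,q_3X\psi\ra|\le\|\Theta\|\|X\|\big(\sqrt{3\alpha}+\sqrt{2\eps}\,\big)\le4\|\Theta\|\|X\|\sqrt\eps .
\end{equation}
The first bound in a) is Cauchy-Schwarz. The others follow from \eqref{eq:oneq} with $\Theta=q_1\psi$, by relabeling the particles and taking adjoints.

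Next, $\|v^{1/2}P\|^2\le\|V\|_1\|\ph\|_\infty^2$ and $0\le f_N\le1$ imply that $\|PWX\|\le C_T$. The vector $\Theta=v^{1/2}(1-f_NP)\psi$ is symmetric in $x_3,\dots,x_N$, has norm $\sqrt\beta$ and satisfies
\[
\la vX\ra-\la PWX\ra=\la\Theta,v^{1/2}X\psi\ra .
\]
The right hand side is $\cO(\sqrt\beta)$, which proves b). It is $\cO(\sqrt{\beta\eps})$ if $X=Xq_j$, by Cauchy-Schwarz, and also if $X=q_3X$, by \eqref{eq:oneq} for the operator $v^{1/2}X=q_3v^{1/2}X$. This proves c).
\end{proof}

We turn to the first step, which does not involve the constant $K$.

\begin{lemma}\label{lm:energy}
We have $\cH\ge\frac12\beta-C_T\eps$.
\end{lemma}

\begin{proof}
By symmetry, $N^{-1}\la H_N\ra=\|\nabla_1\psi\|^2+\frac12\la v\ra$. Inserting $1=p_1+q_1$ and expanding the square \eqref{def:beta}, we find
\begin{align*}
\|\nabla_1\psi\|^2&=(1-\alpha)\|\nabla\ph\|^2+2\re\la q_1(-\Delta_1)p_1\ra+\|\nabla_1q_1\psi\|^2,\\
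\tfrac12\la v\ra&=\tfrac12\beta+\re\la WP\ra-\tfrac12\la PWf_NP\ra\\
&=\tfrac12\beta+\tfrac12\la PWP\ra+\tfrac12\la PW(1-f_N)P\ra+2\re\la q_1p_2WP\ra+\re\la QWP\ra .
\end{align*}
We have $p_2Wp_2=(W*\rho)_1p_2$, and $\|W*\rho-g\rho\|_\infty\le C_T/N$ by Lemma \ref{lm:ker} b). Together with $1-\|P\psi\|^2\le2\alpha$ and Lemma \ref{lm:rules} a), this gives
\[
\tfrac12\la PWP\ra=4\pi\fa\|\ph\|_4^4+\cO(\eps),\qquad \la q_1p_2WP\ra=\la q_1g\rho_1p_1\ra+\cO(\eps).
\]
With $E=\frac12\la\Omega,W(1-f_N)\Omega\ra=\cO(1)$, we conclude that
\begin{equation}\label{eq:Hexp}
\cH=\tfrac12\beta+\|\nabla_1q_1\psi\|^2+\re\la QWP\ra+E+\cO(\eps).
\end{equation}

By Lemma \ref{lm:ker} c) with $u=\ph/2$, we have $W\Omega=-(\Delta_1+\Delta_2)(\omega\Omega)-R$ with $\|R\|\le C_T$. By Lemma \ref{lm:rules} a), $R$ contributes $\cO(\eps)$ to $\la QWP\ra$. Let $\kappa_l$ and $\Theta_l$, for $l=1,2,3$, be the components of $\nabla_1(\omega\Omega)$ and of $\nabla_1q_1\psi$. Integration by parts, the symmetry in $x_1,x_2$ and Lemma \ref{lm:sym} with $n=2$ yield
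\begin{align*}
|\la QWP\ra|&\le2\sum_l\big|\big\la\Theta_l,q_2\big(|\kappa_l\ra\la\Omega|\big)\psi\big\ra\big|+C_T\eps\\
&\le\|\nabla_1q_1\psi\|^2+\sum_l\Big(\frac{\|\kappa_l\|^2}{N-1}+\|\kappa_l\|_{\op}^2\,\alpha\Big)+C_T\eps .
\end{align*}
Since $|\kappa_l(y,x)|\le C_T(\omega+|\nabla\omega|)(y-x)$, Young's inequality and Lemma \ref{lm:ker} a) show that $\|\kappa_l\|_{\op}\le C_T$. Moreover,
\[
\sum_l\|\kappa_l\|^2=\tfrac12\la\omega\Omega,W\Omega+R\ra=(N-1)E+\cO(1).
\]
Hence $|\la QWP\ra|\le\|\nabla_1q_1\psi\|^2+E+C_T\eps$, and the claim follows from \eqref{eq:Hexp}.
\end{proof}

In the next two lemmas, $K$ is any constant with $0\le K\le C_T$. We set
\begin{equation}\label{def:u}
\eta=qh\ph,\qquad u=A\ph=\eta+K\ph=i\dot\ph+\big(K-\la\ph,h\ph\ra\big)\ph .
\end{equation}
Then $A=|\eta\ra\la\ph|+|\ph\ra\la\eta|+Kp$, and \eqref{eq:reg} gives $\|\eta\|_{H^2}+\|u\|_{H^2}+\|\dot u\|\le C_T$. Integrating over $x_1$ at fixed $x_2$ shows that
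\begin{equation}\label{eq:vF}
\begin{split}
\big\|v^{1/2}(|F\ra\la G|)_1\big\|&\le\|V\|_1^{1/2}\|F\|_\infty\|G\|,\\
\big\|v^{1/2}(|F\ra\la G|)_{13}\big\|&\le\|V\|_1^{1/2}\sup_x\|F(x,\cdot)\|\,\|G\|
\end{split}
\end{equation}
for one-body and two-body functions $F,G$, respectively. As $1-Q=p_1+p_2q_1$, it follows that
\begin{equation}\label{eq:vA}
\|v^{1/2}P\|+\|v^{1/2}(1-Q)\|+\|v^{1/2}\bA\|\le C_T .
\end{equation}
Finally, we write $m=g\rho_1+g\rho_2$, and $L=\partial_t+i\sum_{j\le n}h_j$ on time-dependent functions of $n$ variables. Since $L\ph=0$, the operator $L$ commutes with every $p_j$ and $q_j$.

\begin{lemma}\label{lm:one}
With $\sigma$ as in \eqref{def:sigma}, we have $\partial_t\la A_1\ra\simeq-\im\sigma$.
\end{lemma}

\begin{proof}
We have $L\eta=qLh\ph=g\,q\dot\rho\ph$. Lemma \ref{lm:bbgky} with $n=1$ and the symmetry in $x_1,x_2$ thus give
\begin{equation}\label{eq:dA}
\partial_t\la A_1\ra=2g\re\la q_1\dot\rho_1p_1\ra+\tfrac i2\la[v-m,\bA]\ra=2g\re\la q_1\dot\rho_1p_1\ra-\im\la(v-m)\bA\ra .
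\end{equation}
Lemma \ref{lm:rules} c) applies to both terms of $\bA(1-P)=\bA q_1+\bA p_1q_2$. Therefore
\begin{equation}\label{eq:B}
\la(v-m)\bA\ra\simeq\sigma+\la B\ra,\qquad B=(1-Q)W\bA P+PW\bA(1-P)-m\bA ,
\end{equation}
and $\|B\|\le C_T$ by \eqref{eq:vA}. It remains to show that $\im\la B\ra\simeq2g\re\la q_1\dot\rho_1p_1\ra$.

Let $S=q_1p_2+p_1q_2$ and $Z=W-m$. We insert $1=P+S+Q$ on both sides of $B$. By Lemma \ref{lm:rules} a), only the blocks with at most one factor $q$ matter, so that
\[
\la B\ra\simeq\la PBP+SBP+PBS\ra=\la PZ\bA P+SZ\bA P+PZ\bA S\ra .
\]
Using $\im\la X^*\ra=-\im\la X\ra$ and the symmetry in $x_1,x_2$, we get
\begin{equation}\label{eq:imB}
\im\la B\ra\simeq\im\big\la(\tfrac12P+S)[Z,\bA]P\big\ra=\im\big\la(\tfrac12p_1+2q_1)\,p_2[Z,\bA]P\big\ra .
\end{equation}
By \eqref{def:u}, we have $\overline\ph u-\overline u\ph=i\dot\rho$. Since also $\int\dot\rho=0$, integrating out $x_2$ gives
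\[
p_2[Z,A_1]p_2=[W*\rho-g\rho,A]_1\,p_2,\qquad
p_2[Z,A_2]p_2=i\big(W*\dot\rho-g\la\ph,\dot\rho\ph\ra\big)_1\,p_2 .
\]
By Lemma \ref{lm:ker} b) and \eqref{eq:reg}, the operator $p_2[Z,\bA]P$ therefore differs from $ig\,q_1\dot\rho_1P$ by at most $C_T/N$ in norm. Inserting this into \eqref{eq:imB} and using Lemma \ref{lm:rules} a), we arrive at
\[
\im\la B\ra\simeq2g\re\la q_1\dot\rho_1P\ra\simeq2g\re\la q_1\dot\rho_1p_1\ra .\qedhere
\]
\end{proof}

The same singular term governs the derivative of the pair corrector.

\begin{lemma}\label{lm:two}
With $Y$ as in \eqref{def:Y}, we have $\partial_t\la Y\ra\simeq i\sigma$.
\end{lemma}

\begin{proof}
Let $\Phi=\bA\Omega=u\otimes\ph+\ph\otimes u$, so that $Y=|Q\omega\Phi\ra\la\Omega|$. By \eqref{eq:vF} and Lemma \ref{lm:ker} c),
\begin{equation}\label{eq:vY}
\|\omega\bA P\|+\|v^{1/2}Y_{13}\|+\|v^{1/2}Y_{13}^*\|\le C_T .
\end{equation}
We apply Lemma \ref{lm:bbgky} with $n=2$ and exchange the labels $2$ and $3$ in its last term. By \eqref{eq:vY} and Lemma \ref{lm:rules} b), the factor $\frac{N-2}{N-1}$ in that term may be replaced by one. Thus
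\begin{equation}\label{eq:dY}
\partial_t\la Y\ra\simeq\big\la Q\,|L(\omega\Phi)\ra\la\Omega|\,\big\ra+\frac i{N-1}\la[v,Y]\ra+2i\la[v-g\rho_1,Y_{13}]\ra .
\end{equation}

For the first term, Lemma \ref{lm:ker} c) gives
\[
L(\omega\Phi)=iW\Phi+\big(iR+im\,\omega\Phi+\omega\dot\Phi\big).
\]
The bracket has norm at most $C_T$, by the same lemma and \eqref{eq:tensor}. So, by Lemma \ref{lm:rules} a), the first term in \eqref{eq:dY} is $\simeq i\la QW\bA P\ra$.

For the second term, we use $v\omega=(N-1)(v-W)$ to write
\[
\la[v,Y]\ra=(N-1)\la(v-W)\bA P\ra-\la v(1-Q)\omega\bA P\ra-\overline{\la vPY^*\ra}.
\]
By \eqref{eq:vA} and \eqref{eq:vY}, Lemma \ref{lm:rules} b) applies to the last two expectations. The second term in \eqref{eq:dY} is therefore $\simeq i\la(v-W)\bA P\ra$, and the sum of the first two terms is $\simeq i\sigma$.

It remains to show that the three-body term is negligible. We have $Y_{13}=q_1q_3Y_{13}$ and $Y_{13}^*=Y_{13}^*q_1q_3$. Hence Lemma \ref{lm:rules} c) and \eqref{eq:vY} give
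\[
\la[v-g\rho_1,Y_{13}]\ra\simeq\la(PW-g\rho_1)Y_{13}\ra-\overline{\la(PW-g\rho_1)Y_{13}^*\,q_1q_3\ra}.
\]
The last expectation is $\cO(\eps)$ by Lemma \ref{lm:rules} a) and b). In the other one, we insert $1=q_2+p_2$, which commute with $Y_{13}$, and use $PWp_2=P(W*\rho)_1$. This gives
\[
(PW-g\rho_1)Y_{13}=q_3(PW-p_1g\rho_1)Y_{13}\,q_2+P(W*\rho-g\rho)_1Y_{13}-q_1q_3\,g\rho_1Y_{13}.
\]
The middle operator has norm at most $C_T/N$ by Lemma \ref{lm:ker} b). The other two have expectation $\cO(\eps)$, again by Lemma \ref{lm:rules} a) and b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We have $\bA\Omega=2K\Omega+\eta\otimes\ph+\ph\otimes\eta$, and $\|\omega\Omega\|\le1/16$ by Lemma \ref{lm:ker} a). Lemma \ref{lm:rules} a) and \eqref{eq:tensor} thus imply
\[
|\la Y\ra|\le4\|\omega\bA\Omega\|\,\eps\le(K/2+C_T)\,\eps ,
\]
where $C_T$ does not depend on $K$. Together with Lemma \ref{lm:energy}, this yields
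\[
\tfrac12\beta+(K/2-C_T)\,\eps\le\cF\le\cH+(3K/2+C_T)\,\eps ,
\]
still with $C_T$ independent of $K$. The choice $K=2C_T+2$ proves the two-sided bound on $\cF$. For this $K$, the identity \eqref{def:A} and Lemmas \ref{lm:one} and \ref{lm:two} give
\[
\partial_t\cF=-\partial_t\la A_1\ra+\re\partial_t\la Y\ra\simeq\im\sigma+\re(i\sigma)=0 .\qedhere
\]
\end{proof}

\appendix

\section{Properties of the Gross-Pitaevskii and Schr\"odinger Dynamics}\label{app:dyn}

We quote the following standard result on the defocusing cubic Schr\"odinger equation; see \cite[Proposition 3.1 and Appendix A]{BDS} and \cite[Chapters 4 to 6]{Caz}.

\begin{prop}\label{prop:GP}
Let $\fa\ge0$ and let $\ph_0\in H^4(\bR^3)$ be normalized. Then \eqref{eq:GP} has a unique solution in $C(\bR;H^4(\bR^3))$ with initial datum $\ph_0$. It conserves $\|\ph_t\|$ and $\cE_{\GP}(\ph_t)$, and $\|\ph_t\|_{H^4}\le Ce^{c|t|}$ with constants that depend only on $\fa$ and $\|\ph_0\|_{H^4}$.
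\end{prop}

Since $H^2(\bR^3)$ is an algebra that embeds into $L^\infty(\bR^3)$, equation \eqref{eq:GP} implies that $\ph\in C^1(\bR;H^2)\cap C^2(\bR;L^2)$ and that, for $|t|\le T$,
\begin{equation}\label{eq:reg}
\|\ph\|_{W^{2,\infty}}+\|\dot\ph\|_{H^2}+\|\ddot\ph\|+\|\rho\|_{W^{1,\infty}}+\|\dot\rho\|_{H^1}\le C_T .
\end{equation}

As $V$ is only integrable, we also justify the BBGKY equations in the form used above. Let $\cD_n$ be the space of all $F\in H^1(\bR^{3n})$ with $v_{ij}^{1/2}F\in L^2(\bR^{3n})$ for $i<j\le n$, with its natural norm. Then $\cD_N$ is the form domain of $H_N$ on $L^2(\bR^{3N})$, and it contains $\psi_N$ because $V_{\ext}$ is bounded from below. As for every non-negative, locally integrable potential, $C_c^\infty(\bR^{3n})$ is dense in $\cD_n$ \cite{S}.

\begin{lemma}\label{lm:bbgky}
Let $n\in\{1,2\}$, and let $F,G$ be $C^1$ functions of $t$ with values in $L^2_s(\bR^{3n})$. Suppose that, for each $t$, they belong to $\cD_n$ and that $\|F(x,\cdot)\|$ and $\|G(x,\cdot)\|$ are bounded in $x\in\bR^3$. For $n=1$ the last condition means $F,G\in L^\infty(\bR^3)$. Then the expectation of $X=|F\ra\la G|$, acting on the first $n$ particles, is differentiable, and
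\[
\partial_t\la X\ra=\big\la\,|LF\ra\la G|+|F\ra\la LG|\,\big\ra+i\,\tfrac{n-1}{N-1}\la[v_{12},X]\ra+in\big\la\big[\tfrac{N-n}{N-1}v_{1,n+1}-g\rho_1,X\big]\big\ra .
\]
\end{lemma}

\begin{proof}
The operators $X$ and $X^*$ are bounded on $\cD_N$. Indeed, for $\Psi\in\cD_N$ we have $X\Psi=F\otimes\xi$ with $F\in\cD_n$ and $\xi\in\cD_{N-n}$, and the potentials $v_{ij}$ with $i\le n<j$ are controlled by \eqref{eq:vF}. By the spectral theorem, $t\mapsto\psi_t=\psi_{N,t}$ is continuous in $\cD_N$ and differentiable in its dual. We may therefore divide
\[
\la\psi_s,X_s\psi_s\ra-\la\psi_t,X_t\psi_t\ra=\la\psi_s,(X_s-X_t)\psi_s\ra+\la\psi_s-\psi_t,X_t\psi_s\ra+\la X_t^*\psi_t,\psi_s-\psi_t\ra
\]
by $s-t$ and let $s\to t$. This gives $\partial_t\la X\ra=\la\dot X\ra+i\la[H_N,X]\ra$ in the sense of forms. Now insert $H_N=\sum_j(h_j-g\rho_j)+(N-1)^{-1}\sum_{i<j}v_{ij}$. The terms that involve none of the first $n$ particles commute with $X$. The $h_j$ with $j\le n$ combine with $\dot X$ to the first term of the claim, and the remaining terms are collected by symmetry.
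\end{proof}

\section{Properties of the Scattering Kernel}\label{app:kern}

Equation \eqref{eq:scat} has a radial distributional solution $f\in H^1_{\mathrm{loc}}(\bR^3)$ with $0\le f\le1$ and $f(x)=1-\fa/|x|$ for large $|x|$, and this $\fa$ agrees with the variationally defined scattering length \cite[Appendix C]{LSSY}. The functions $1-f$ and $(8\pi|\cdot|)^{-1}*(Vf)$ have the same Laplacian and vanish at infinity, so they coincide. Newton's theorem then gives
\begin{equation}\label{eq:f}
\int Vf=8\pi\fa,\qquad 0\le1-f(x)\le\frac{\fa}{|x|},\qquad|\nabla f(x)|\le\frac{\fa}{|x|^2}.
\end{equation}
We also use the elementary bound
\begin{equation}\label{eq:tensor}
\big\|F(x_1-x_2)\,a(x_1)\,b(x_2)\big\|\le\|F\|\min\big\{\|a\|\|b\|_\infty,\ \|a\|_\infty\|b\|\big\}.
\end{equation}

\begin{lemma}\label{lm:ker}
For $N\ge N_0$ and $|t|\le T$, the functions in \eqref{def:v} have the following properties.
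\begin{enumerate}[a)]
\item $\|\omega\|_1+\|\omega\|_2+\|\nabla\omega\|_1+\||x|\nabla\omega\|_2\le C$ and $\|\omega\Omega\|\le1/16$.
\item $\|W*F-gF\|_s\le CN^{-1}\|F\|_{W^{1,s}}$ for $s\in\{2,\infty\}$ and $F\in W^{1,s}(\bR^3)$.
\item Let $u\in H^2(\bR^3)$ and $\Phi=u\otimes\ph+\ph\otimes u$. Then $\omega\Phi$ and $Q\omega\Phi$ belong to $\cD_2$, and
\begin{equation}\label{eq:lap}
-(\Delta_1+\Delta_2)(\omega\Phi)=W\Phi+R
\end{equation}
holds when tested against any element of $\cD_2$, where
\[
\|R\|+\|\omega\Phi\|+\sup_x\|(Q\omega\Phi)(x,\cdot)\|\le C_T\|u\|_{H^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\omega$ is supported in $B_{2r}(0)$, and \eqref{eq:f} gives $0\le\omega\le\fa/|x|$ and $|\nabla\omega|\le C/|x|^2$. This proves the first bound in a). By Young's inequality and the choice of $r$,
\[
\|\omega\Omega\|^2\le\|\omega\|_2^2\|\ph\|_4^4\le8\pi\fa^2r\|\ph\|_4^4\le2\fa\,e_{\GP}\,r\le16^{-2}.
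\]

Part b) holds because $W\ge0$ is supported in a ball of radius $C/N$ and has integral $(1-N^{-1})g$, while $\|F(\cdot+z)-F\|_s\le|z|\|\nabla F\|_s$.

In c), the bound on $\|\omega\Phi\|$ follows from \eqref{eq:tensor}. So does $\omega\Phi\in\cD_2$, since $\omega\in H^1\cap L^\infty$ for fixed $N$, and $Q$ preserves $\cD_2$ by \eqref{eq:vF}. Writing $Q=q_2(1-p_1)$, we get
\[
\|(Q\omega\Phi)(x,\cdot)\|\le\|\omega\|_2\|\Phi\|_\infty+\|\ph\|_\infty\|\omega\Phi\|\le C_T\|u\|_{H^2}.
\]
Since $\chi=1$ on the support of $W$, equation \eqref{eq:scat} gives $-2\Delta\omega=W+J$, where
\[
J=(N-1)\big(4\nabla\chi\cdot\nabla f_N-2(1-f_N)\Delta\chi\big)
\]
is supported in $r\le|x|\le2r$ and bounded by $C$, by \eqref{eq:f}. By the Leibniz rule, \eqref{eq:lap} holds in the sense of distributions with
\[
R=J\Phi-\omega(\Delta_1+\Delta_2)\Phi-2\nabla\omega\cdot(\nabla_1-\nabla_2)\Phi ,
\]
where $J$ and $\nabla\omega$ are evaluated at $x_1-x_2$. The first two terms have norm at most $C_T\|u\|_{H^2}$ by \eqref{eq:tensor}.

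In the last term, the singularity of $\nabla\omega$ is compensated by the antisymmetry of $(\nabla_1-\nabla_2)\Phi$. (In \cite{BCS}, such a term is avoided by evaluating the condensate at the center of mass.) The $l$-th component of $(\nabla_1-\nabla_2)\Phi$ is the difference of two functions of the form $a\otimes b-b\otimes a$, with $(a,b)=(\partial_lu,\ph)$ and $(a,b)=(u,\partial_l\ph)$. At the point $(y+z,y)$, such a function equals
\[
\big(a(y+z)-a(y)\big)b(y)-\big(b(y+z)-b(y)\big)a(y).
\]
By \eqref{eq:reg}, its norm in $L^2(dy)$ is at most
\[
|z|\big(\|\nabla a\|\|b\|_\infty+\|a\|\|\nabla b\|_\infty\big)\le C_T|z|\,\|u\|_{H^2}.
\]
As $\||z|\nabla\omega\|_2\le C$, we conclude that $\|R\|\le C_T\|u\|_{H^2}$. Finally, both sides of \eqref{eq:lap} define continuous functionals on $\cD_2$, because $0\le W\le v$ and $v^{1/2}\Phi\in L^2(\bR^6)$. The identity therefore extends from $C_c^\infty(\bR^6)$ to $\cD_2$ by density.
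\end{proof}

\end{document}
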